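# A short proof of the Niccoli–Terras theorem on the quasi-periodic eight-vertex model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niccoli and Terras determined the spectrum and eigenvectors of the inhomogeneous eight-vertex transfer matrix with a Pauli twist, and of the periodic one with an odd number of sites. Their proof passes through separation of variables for a dynamical six-vertex model. We give a direct proof. One explicit product vector Ψ(λ) satisfies Baxter's TQ equation, and its values generate the whole space under the transfer matrix. A Wronskian then bounds the multiplicities, and Cramer's rule produces the eigenvectors.

## 1. The theorem

Fix ω with Im ω > 0. Put Λ = πℤ + πωℤ and

$$\theta=\theta_1(\cdot|\omega),\qquad H=\theta_1(\cdot|2\omega),\qquad G=\theta_4(\cdot|2\omega).$$

Baxter's R-matrix is

$$R(u)=\frac{2}{\theta_2(0|\omega)G(0)}\begin{pmatrix}w_1&0&0&w_4\\0&w_2&w_3&0\\0&w_3&w_2&0\\w_4&0&0&w_1\end{pmatrix},\qquad
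\begin{aligned}w_1&=G(\eta)G(u)H(u+\eta),\\ w_2&=G(\eta)H(u)G(u+\eta),\\ w_3&=H(\eta)G(u)G(u+\eta),\\ w_4&=H(\eta)H(u)H(u+\eta).\end{aligned}$$

For x, y ∈ {0,1}, put

$$K=(\sigma^x)^{y}(\sigma^z)^{x},\qquad \ell=x\pi+y\pi\omega,\qquad \kappa=(-1)^x i^{xy},\qquad \varepsilon=\kappa^{-2}\det K,$$

where $\sigma^x,\sigma^z$ are the Pauli matrices. Thus ε = 1 in the *periodic* case ℓ = 0, and ε = −1 in the *twisted* cases ℓ ≠ 0. The transfer matrix on $V=(\mathbb C^2)^{\otimes N}$ is

$$T(\lambda)=\operatorname{tr}_0K_0M(\lambda),\qquad M(\lambda)=R_{0N}(\lambda-\xi_N)\cdots R_{01}(\lambda-\xi_1).$$

These operators commute. Eigenvectors and eigenvalues always mean joint ones for the whole family. Left eigenvectors are linear forms on V. We assume:

- **(H1)** mη ∉ Λ for 1 ≤ m ≤ 2N.
- **(H2)** $\xi_j-\xi_k\notin\Lambda+\{0,\eta,-\eta\}$ for j ≠ k.
- **(H3)** ℓ ≠ 0, or N is odd.

Put $d(\lambda)=\prod_n\theta(\lambda-\xi_n)$ and $a(\lambda)=d(\lambda+\eta)$. Let Θ be the N-dimensional space of entire functions satisfying

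$$f(\lambda+\pi)=(-1)^{N+y}f(\lambda),\qquad f(\lambda+\pi\omega)=(-1)^{N+x}e^{-iN(2\lambda+\pi\omega+\eta)+2i\sum\xi_n}f(\lambda).$$

Fix a basis $f_1,\dots,f_N$ of Θ, and put $\Delta_h=\det[f_j(\xi_n-h_n\eta)]_{n,j}$ for $h\in\{0,1\}^N$. Define

$$\gamma_n=(-1)^{x+y}a(\xi_n)d(\xi_n-\eta),\qquad \Sigma=\{t\in\Theta:\ t(\xi_n)t(\xi_n-\eta)=\gamma_n\text{ for all }n\},$$

$$\Sigma_+=\Big\{t\in\Sigma:\ \prod_nt(\xi_n)=\prod_na(\xi_n)\Big\}.$$

The product vectors we use are

$$\varphi(u)=\begin{pmatrix}\theta_2(u|2\omega)\\ \theta_3(u|2\omega)\end{pmatrix},\qquad \psi(p)=\bigotimes_{n=1}^N\varphi\big(p+\xi_n-(n-1)\eta\big),$$

$$\Psi(\lambda)=e^{-iyN\lambda/2}\,\psi\Big(\frac{\ell+N\eta}2-\eta-\lambda\Big).$$

Finally, let $\Gamma=(\sigma^z)^{\otimes N}$. Put $\hat T=T$ in the twisted cases and $\hat T=\Gamma T$ in the periodic case.

**Theorem.** *Assume (H1)–(H3).*

**(a)** *In the twisted cases the spectrum of T is Σ. It is simple: all left and right eigenspaces have dimension one.*

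**(b)** *In the periodic case the spectrum of T is Σ₊. All left and right eigenspaces have dimension two.*

**(c)** *For all c outside a finite set modulo 2Λ, the vectors*

$$e_h=\prod_n\hat T(\xi_n-\eta)^{1-h_n}\,\Psi(c),\qquad h\in\{0,1\}^N,$$

*form a basis of V. For such c and t ∈ Σ, define a vector $r_t$ and a linear form $L_t$ by*

$$r_t=\sum_h\Delta_h\prod_nt(\xi_n)^{h_n}\,e_h,\qquad L_t(e_h)=\prod_nt(\xi_n-\eta)^{1-h_n}.\tag{1}$$

*In the twisted cases these span the right and left eigenspaces of t. In the periodic case the eigenspaces of t ∈ Σ₊ have bases $r_t,r_{-t}$ and $L_t,L_{-t}$.*

**(d)** *For every left eigenvector L of T with eigenvalue t, the theta function Q(λ) = L(Ψ(λ)) is nonzero and satisfies*

$$t(\lambda)Q(\lambda)=\kappa\,a(\lambda)Q(\lambda-\eta)+\varepsilon\kappa\,d(\lambda)Q(\lambda+\eta).$$

**(e)** *For fixed ξ and all η outside a discrete set, T is diagonalizable. It then has $2^N$ distinct eigenvalues in the twisted cases and $2^{N-1}$ in the periodic case.*

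### Previous results

The spectrum, the multiplicities and the separated form of the eigenvectors are the main result of Niccoli and Terras [NT, Theorems 4.2, 5.1 and 5.2]. They take η generic and also assume $\xi_n+\eta/2\notin\Lambda$. Their proof has three parts:

1. Solve the antiperiodic dynamical six-vertex model by Sklyanin's method. This includes constructing left and right separated bases and computing their pairing, and is done in [FS, N, LNT].
2. Transport the solution by a vertex–IRF map, whose invertibility must be established.
3. In the periodic case, where that map is singular, introduce a second map and determine both kernels.

Maillet and Niccoli [MN] later showed that separated bases can be generated by the transfer matrix itself. Their argument is short, but it reaches elliptic models by deformation and gives a basis only for generic parameters. It does not cover all ξ satisfying (H2), or the periodic chain, whose transfer matrix has no cyclic vector. The recent paper [JLMT] concerns the remaining case of periodic chains of even length. I know of no other proof of the full theorem.

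### What is new

The proof below uses none of the three parts above. Its only inputs are standard facts about theta functions and Baxter's local identities for R. The main new step is Lemma 2, an induction showing that the vectors ψ(p) generate V. Twisted and periodic chains are treated together.

There are two further gains. First, part (d) gives a solution of the homogeneous TQ equation for every eigenvalue and both parities of N. In [LNT, NT] this was obtained only for even N.

Second, the free parameter c makes (1) available for every ξ satisfying (H2). The twisted-case formulas of [NT] are the case c = −η, and that choice fails at some inhomogeneities allowed there. Section 4 proves both assertions. It is not used in the proof of the theorem.

Several ingredients are borrowed. Product vectors and their propagation through a vertex are Baxter's [B1, B2]; see [ZKP] for a recent account. The basis $e_h$ and its closure by interpolation follow Sklyanin [S] and [MN]. Quantum Wronskians are standard [PS, BM], and cyclic vectors play a similar role for rational chains in [MTV]. The determinant in §3.5 is the classical Bezoutian.

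## 2. Standard identities

Let P be the flip of $\mathbb C^2\otimes\mathbb C^2$. Write $A^\sharp=\sigma^yA^{\mathsf T}\sigma^y$ for the adjugate of a 2×2 matrix. On a tensor product, ♯ acts on the first factor.

The matrix R is symmetric, commutes with P and with each $\sigma^\alpha\otimes\sigma^\alpha$, and satisfies the Yang–Baxter equation. We also use the classical identities [B2, Chapter 10]

$$R(0)=\theta(\eta)P,\qquad R(u)R(-u)=\theta(\eta+u)\theta(\eta-u),\qquad R(u)^\sharp=-R(-u-\eta),\tag{2}$$

$$R(u+\pi)=-\sigma_1^zR(u)\sigma_1^z,\qquad R(u+\pi\omega)=-e^{-i(2u+\pi\omega+\eta)}\sigma_1^xR(u)\sigma_1^x.$$

The last two show that the matrix entries of T(λ) belong to Θ.

The vector φ is even and never zero. It satisfies

$$\varphi(u+\pi)=-\sigma^z\varphi(u),\qquad \varphi(u+\pi\omega)=e^{-iu-i\pi\omega/2}\sigma^x\varphi(u).$$

Consequently

$$K\varphi(\ell-u)=\kappa\,e^{iy(u-\ell/2)}\varphi(u).\tag{3}$$

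We also have

$$\det\big(\varphi(u),\varphi(v)\big)=\theta\Big(\frac{v-u}2\Big)\theta\Big(\frac{v+u}2\Big).\tag{4}$$

Baxter's propagation identity [B1] is

$$R(u-v)\,\varphi(u)\otimes\varphi(v-\eta)=\theta(u-v+\eta)\,\varphi(u-\eta)\otimes\varphi(v).\tag{5}$$

To check it, note that both sides have the same quasi-periodicity in u. By (2) they agree at u = v and u = v − η. Their difference therefore has eight zeros modulo 2Λ, while its components are theta functions of order six for 2Λ.

Write $\varphi^*(u)=\det(\varphi(u),\cdot)$. For $z\in\mathbb C^2$, the companion of (5) is

$$\big(\varphi^*(u-\eta)\otimes1\big)R(u-v)\big(z\otimes\varphi(v-\eta)\big)=\theta(u-v)\det(\varphi(u),z)\,\varphi(v-2\eta).\tag{6}$$

Indeed, apply (5) at (η − u, 2η − v), and use (2) and the evenness of φ. This gives

$$R(u-v)^\sharp\,\varphi(u-\eta)\otimes\varphi(v-\eta)=\theta(u-v)\,\varphi(u)\otimes\varphi(v-2\eta).$$

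Now (6) follows from $\det(z',Az)=\det(A^\sharp z',z)$.

Hypotheses (H1) and (H3) imply

$$\ell-(N-2k)\eta\notin2\Lambda\qquad(0\le k\le N).\tag{7}$$

A nonzero f ∈ Θ has N zeros modulo Λ, with sum $\sum\xi_n+(\ell-N\eta)/2$ modulo Λ. By (H2) and (7), it cannot vanish at all N points $\xi_n-h_n\eta$. Hence we have the following interpolation property.

**(I)** For each h and λ, the operator $\hat T(\lambda)$ is a linear combination of the N operators $\hat T(\xi_n-h_n\eta)$.

## 3. Proof of the theorem

### 3.1. The TQ equation

**Lemma 1.** $T(\lambda)\Psi(\lambda)=\kappa\,a(\lambda)\Psi(\lambda-\eta)+\varepsilon\kappa\,d(\lambda)\Psi(\lambda+\eta)$.

*Proof.* Put u = p + λ + η. Applying (5) and (6) at the successive sites gives

$$M(\lambda)\,\varphi(u)\otimes\psi(p)=a(\lambda)\,\varphi(u-N\eta)\otimes\psi(p+\eta),$$

$$\big(\varphi^*(u-N\eta)\otimes1\big)M(\lambda)\big(z\otimes\psi(p)\big)=d(\lambda)\det(\varphi(u),z)\,\psi(p-\eta).$$

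Choose p so that u = (ℓ + Nη)/2. Then u − Nη = ℓ − u. With $\alpha=\kappa e^{iyN\eta/2}$, equation (3) gives

$$K\varphi(u-N\eta)=\alpha\varphi(u),\qquad \varphi^*(u)K=\alpha^{-1}\det K\cdot\varphi^*(u-N\eta).$$

Thus $K_0M(\lambda)\psi(p)$, a 2×2 matrix with entries in V, is triangular in any basis of $\mathbb C^2$ beginning with φ(u). Its trace is

$$T(\lambda)\psi(p)=\alpha\,a(\lambda)\psi(p+\eta)+\alpha^{-1}\det K\cdot d(\lambda)\psi(p-\eta).$$

Multiply by $e^{-iyN\lambda/2}$. ∎

### 3.2. The product vectors generate V

We consider all orderings of the inhomogeneities together, and write $T_\xi$ and $\psi_\xi$. Let $s_n\xi$ be ξ with entries n and n+1 exchanged, and let $\xi'=(\xi_2,\dots,\xi_N,\xi_1)$. Put $\check R=PR$, let $\check R_n$ denote its action on sites n and n+1, and define

$$\rho(z_1\otimes\cdots\otimes z_N)=Kz_N\otimes z_1\otimes\cdots\otimes z_{N-1}.$$

For $u=\xi_n-\xi_{n+1}$, the Yang–Baxter equation and (5) give

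$$\check R_n(u)T_\xi(\lambda)=T_{s_n\xi}(\lambda)\check R_n(u),\qquad \check R_n(u)\psi_\xi(p)=\theta(u+\eta)\psi_{s_n\xi}(p).\tag{8}$$

By (2) and (H2), $\check R_n(u)$ is invertible and θ(u + η) ≠ 0. Since R(0) = θ(η)P, we also have

$$\begin{aligned}T_\xi(\xi_1)&=\theta(\eta)\,K_1R_{1N}(\xi_1-\xi_N)\cdots R_{12}(\xi_1-\xi_2)\\&=\theta(\eta)\,\rho\,\check R_{N-1}(\xi_1-\xi_N)\cdots\check R_1(\xi_1-\xi_2).\end{aligned}\tag{9}$$

**Lemma 2.** *The smallest $T_\xi$-invariant subspace $W_\xi$ containing all the vectors $\psi_\xi(p)$ is V.*

*Proof.* Equations (8) and (9) give

$$\check R_n(\xi_{n+1}-\xi_n)W_{s_n\xi}=W_\xi,\qquad \rho W_{\xi'}\subset W_\xi.\tag{10}$$

We replace the factors of ψ by copies of $\mathbb C^2$, one at a time. For I ⊂ {1,…,N}, put

$$m_n=\#\{j<n:j\in I\}-\#\{j<n:j\notin I\},$$

$$U_I(\xi,p)=\bigotimes_{n=1}^N\begin{cases}\mathbb C^2,&n\in I,\\ \mathbb C\,\varphi(p+\xi_n+m_n\eta),&n\notin I.\end{cases}$$

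We prove that $U_I(\xi,p)\subset W_\xi$ for all p and all orderings ξ. We use induction on |I| and then on $\sum_{n\in I}n$. For I = ∅ this is the definition of $W_\xi$. For I = {1,…,N} it is the lemma. A nonempty I falls into one of two cases.

*Case 1: there is n ∉ I with n+1 ∈ I.* For u − v ∉ Λ we have

$$\varphi(v)\otimes\mathbb C^2\ \subset\ \check R(u-v)\big(\mathbb C^2\otimes\varphi(v+\eta)\big)+\mathbb C^2\otimes\varphi(u+\eta).\tag{11}$$

To see this, apply the map $1\otimes\varphi^*(u+\eta)$. Its kernel is the second summand. It sends the left side onto $\mathbb C\varphi(v)$. By (6) at (u + 2η, v + 2η), it also sends the first summand onto $\mathbb C\varphi(v)$.

Let J be I with n+1 replaced by n. Take $v=p+\xi_n+m_n\eta$ and $u=p+\xi_{n+1}+m_n\eta$ in (11). The factors at the other sites are the same for I and J, so

$$U_I(\xi,p)\subset\check R_n(\xi_{n+1}-\xi_n)\,U_J(s_n\xi,p)+U_J(\xi,p).$$

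The right side lies in $W_\xi$ by induction and (10).

*Case 2: I = {1,…,k} with k ≥ 1.* Write $U_I(\xi,p)=\mathbb C^2\otimes X$. Directly from the definition,

$$U_{\{2,\dots,k\}}(\xi,p+2\eta)=\varphi(p+\xi_1+2\eta)\otimes X,$$

$$U_{\{1,\dots,k-1\}}(\xi',p+\eta)=X\otimes\varphi\big(p+\xi_1+(2k-N)\eta\big).$$

By induction the first space lies in $W_\xi$ and the second in $W_{\xi'}$. Apply ρ to the second. By (3), Kφ(u) is a nonzero multiple of φ(u + ℓ). So $W_\xi$ contains both

$$\varphi(p+\xi_1+2\eta)\otimes X\qquad\text{and}\qquad\varphi\big(p+\xi_1+(2k-N)\eta+\ell\big)\otimes X.$$

The two arguments of φ differ by ℓ − (N − 2(k−1))η, which is not in 2Λ by (7). By (4), the two vectors span $\mathbb C^2$ for all p outside a discrete set. Hence $U_I(\xi,p)\subset W_\xi$ for those p, and for all p by continuity. ∎

The kernel of a left eigenvector is a proper invariant subspace. By Lemma 2 it cannot contain every Ψ(λ). Together with Lemma 1, this proves **(d)**.

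### 3.3. Two operator identities

The following identities are known [N, NT]. We include short proofs.

**Lemma 3.** *We have $T(\xi_n)T(\xi_n-\eta)=\gamma_n$. In the periodic case we also have $\prod_nT(\xi_n)=\prod_na(\xi_n)$.*

*Proof.* By (8), it suffices to prove the first identity for n = 1. Taking the adjugate in the auxiliary space preserves the trace and reverses the order of the factors. So (2) gives

$$T(\xi_1-\eta)=(-1)^N\theta(\eta)\,R_{12}(\xi_2-\xi_1)\cdots R_{1N}(\xi_N-\xi_1)K_1^\sharp.$$

Multiply on the left by (9), and use $R(u)R(-u)=\theta(\eta+u)\theta(\eta-u)$ and $KK^\sharp=(-1)^{x+y}$.

Now let K = 1. Equations (8) and (9) give $T_\xi(\xi_1)\psi_\xi(p)=a(\xi_1)\rho\,\psi_{\xi'}(p)$. Cyclicity of the trace gives $T_\xi\rho=\rho T_{\xi'}$. Iterating N times and using $\rho^N=1$, we obtain the second identity on every $\psi_\xi(p)$. By Lemma 2 and commutativity, it holds on V. ∎

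In the periodic case Γ commutes with T, and N is odd. Therefore

$$\hat T(\xi_n)\hat T(\xi_n-\eta)=\gamma_n\quad\text{in all cases},\tag{12}$$

$$\prod_n\hat T(\xi_n)=\Gamma\prod_na(\xi_n)\quad\text{in the periodic case}.\tag{13}$$

Here $\prod_n a(\xi_n)\ne0$. Call the eigenvalue of Γ the *parity*. In the periodic case, (13) shows that an eigenvector of $\hat T$ has a parity determined by its eigenvalue. In particular, it is also an eigenvector of T.

### 3.4. Multiplicities

**Lemma 4.** *Every left or right eigenspace of $\hat T$ is a line.*

*Proof.* The quasi-periodicity of φ gives

$$\Psi(\lambda+2\pi)=(-1)^{yN}\Psi(\lambda),\qquad \Psi(\lambda+2\pi\omega)=(-1)^{xN}e^{-iN(2\lambda+2\pi\omega+\eta)+2i\sum\xi_n}\Psi(\lambda).\tag{14}$$

In particular, each function Q in (d) has 2N zeros modulo 2Λ.

Let $L_1,L_2$ be nonzero elements of a left eigenspace E of T. Put $Q_j=L_j\Psi$ and

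$$g(\lambda)=\frac{Q_1(\lambda)Q_2(\lambda-\eta)-Q_2(\lambda)Q_1(\lambda-\eta)}{d(\lambda)}.\tag{15}$$

By (14), g is elliptic for 2Λ. Eliminating t from the two TQ equations gives g(λ + η) = εg(λ). A pole of g at λ would therefore force d(λ) = d(λ + η) = 0, which (H1) and (H2) exclude. So g is a constant, and this constant is zero if ε = −1.

If g = 0, then $Q_1/Q_2$ is an elliptic function for 2Λ, of order at most 2N, with the additional period η. By (H1) it takes the same value at 2N + 1 distinct points, so it is constant. By (d), $L_1$ and $L_2$ are then proportional.

In the twisted cases this proves dim E = 1.

In the periodic case, fix $L_1$. The linear form $L_2\mapsto g$ has kernel $\mathbb CL_1$, so dim E ≤ 2. The operator $(\sigma^x)^{\otimes N}$ commutes with T and anticommutes with Γ, so it exchanges the two parity components of E. Each is therefore a line. By (13), every left eigenspace of $\hat T$ lies in such a component.

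Finally, R is symmetric and $K^{\mathsf T}=\pm K$. Hence $T^{\mathsf T}$ is, up to sign, the transfer matrix of the chain read backwards. The result for right eigenspaces follows. ∎

### 3.5. The basis and the eigenvectors

By Lemma 4, $\hat T$ has finitely many left eigenlines. Each gives a nonzero function Q = LΨ. Choose c that is not a zero of any of these functions. This excludes a finite set modulo 2Λ.

By (12), $\hat T(\xi_n-h_n\eta)e_h$ is a multiple of $e_{h'}$, where h′ is h with its n-th entry changed. By (I), the span of the $e_h$ is therefore $\hat T$-invariant.

If this span were proper, its annihilator would contain a left eigenvector L of the commuting family $\hat T$. Then L(Ψ(c)) = 0, contrary to the choice of c. So the $2^N$ vectors $e_h$ form a basis.

Every eigenvalue of $\hat T$ lies in Σ, by (12). Conversely, let t ∈ Σ. Write

$$\hat T(\lambda)-t(\lambda)=\sum_jf_j(\lambda)X_j,\qquad A_{nj}=f_j(\xi_n)\,\hat T(\xi_n-\eta)+f_j(\xi_n-\eta)\,t(\xi_n).$$

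All these operators commute, and

$$\sum_jA_{nj}X_j=\hat T(\xi_n)\hat T(\xi_n-\eta)-t(\xi_n)t(\xi_n-\eta)=0.$$

Put $D_t=\det[A_{nj}]\in\operatorname{End}V$. Cramer's rule gives $D_tX_j=0$ for all j. Thus

$$\hat T(\lambda)D_t=D_t\hat T(\lambda)=t(\lambda)D_t.\tag{16}$$

Expanding the determinant by linearity in each row gives $D_t\Psi(c)=r_t$. This vector is nonzero, since its coefficient on $e_{(0,\dots,0)}$ is $\Delta_{(0,\dots,0)}\ne0$. So $r_t$ is a right eigenvector of $\hat T$ with eigenvalue t.

By (16), a nonzero row of $D_t$ is a left eigenvector with eigenvalue t. Normalize it to take the value 1 on Ψ(c). Its values on the $e_h$ are then those of $L_t$ in (1).

Hence $\hat T$ has spectrum Σ, with eigenlines $\mathbb Cr_t$ and $\mathbb CL_t$. This proves **(a)** and the twisted case of **(c)**.

In the periodic case, Lemma 3 shows that every eigenvalue of T lies in Σ₊. Let t ∈ Σ₊. Then ±t ∈ Σ, and $r_{\pm t}$ has parity ±1 by (13). So both vectors are eigenvectors of $T=\Gamma\hat T$ with eigenvalue t.

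Conversely, the two parity components of any such eigenvector lie in the $\hat T$-eigenspaces of t and −t. Thus $r_t,r_{-t}$ form a basis of the eigenspace. The same argument applies on the left. This proves **(b)** and completes **(c)**.

### 3.6. Diagonalizability

Fix ξ. The operators $Y_n=\hat T(\xi_n)/\theta(\eta)$ are entire in η, because the factor $R_{0n}(0)/\theta(\eta)$ equals $P_{0n}$.

At η = 0 we have R(u) = θ(u)·1. In the twisted cases $Y_n$ is then a nonzero multiple of $K_n$. At η = π we have $R(u)=-\theta(u)\,\sigma^z\otimes\sigma^z$. In the periodic case $Y_n$ is then a nonzero multiple of

$$\Gamma\,(\sigma_n^z)^{N-1}\prod_{m\ne n}\sigma_m^z=\sigma_n^z.$$

In either case, some fixed linear combination of the $Y_n$ has $2^N$ distinct eigenvalues at one value of η. Its discriminant is therefore a nonzero entire function of η. Away from its zeros, the combination has distinct eigenvalues and commutes with T, so T is diagonalizable. The counts in **(e)** follow from (a) and (b). The theorem is proved. ∎

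## 4. Comparison with the formulas of Niccoli and Terras

The interpolation formula for t(λ) in [NT] says exactly that t ∈ Θ. It remains to identify their eigenvectors with (1). In this section η has infinite order modulo Λ, as in [NT].

### 4.1. Their separated basis

For $s\in\{\pm1\}^N$, put $|s|=\sum s_n$ and $\tau_s=(\ell-\eta|s|)/2$. Write $\tilde\varphi(u)=e^{iyu/2}\varphi(u)$. The vertex–IRF map of [NT] is $\mathbf S|s\rangle=S(\tau_s)|s\rangle$, where

$$S(\tau)|s\rangle=\bigotimes_n\tilde\varphi\big(\tau+\eta(s_1+\dots+s_{n-1})-s_n\xi_n\big).$$

Let $\mathsf M_{\mu\nu}(\lambda|\tau)$ be the entries of the dynamical six-vertex monodromy matrix, with incoming auxiliary spin ν and outgoing spin μ. Their operators B and C act by

$$\mathsf B(\lambda)|s\rangle=\mathsf M_{+-}(\lambda|\tau_s+\eta)|s\rangle,\qquad \mathsf C(\lambda)|s\rangle=\mathsf M_{-+}(\lambda|\tau_s-\eta)|s\rangle.$$

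Up to a common constant, their separated vectors are $\mathbf S|\underline h\rangle$, where

$$|\underline h\rangle=\prod_{n=1}^N\Big(\frac{\mathsf C(\xi_n-\eta)}{d(\xi_n-\eta)}\Big)^{1-h_n}|-\cdots-\rangle.$$

**Proposition.** *Up to a nonzero factor independent of h,*

$$\mathbf S|\underline h\rangle=\prod_n\Big(\frac{T(\xi_n-\eta)}{\kappa\,d(\xi_n-\eta)}\Big)^{1-h_n}\Psi(-\eta).\tag{17}$$

*Proof.* Baxter's vertex–face relation [B1], applied along the row, reads

$$M(\lambda)\big(\tilde\varphi(\tau-\nu\lambda)\otimes S(\tau+\nu\eta)|s\rangle\big)=\sum_\mu\tilde\varphi\big(\tau+\eta(|s|+\nu-\mu)-\mu\lambda\big)\otimes S(\tau)\mathsf M_{\mu\nu}(\lambda|\tau)|s\rangle.$$

Take $\tau=\tau_s-\nu\eta$. The incoming auxiliary vector is then $z_\nu=\tilde\varphi(\tau_s-\nu(\lambda+\eta))$. By (3), K sends the μ-th outgoing auxiliary vector to $\kappa z_{-\mu}$. By (4) and (7), $z_+,z_-$ form a basis for generic λ. Taking the trace in this basis gives

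$$T(\lambda)\,\mathbf S=\kappa\,\mathbf S\big(\mathsf B(\lambda)+\mathsf C(\lambda)\big).$$

Let $E_n$ be spanned by the configurations whose first n spins are −. At $\lambda=\xi_n-\eta$, the vertex at site n with two incoming minus spins has weight θ(0) = 0. On $E_n$, spin conservation forces an auxiliary minus spin to stay minus until it reaches site n. Hence

$$\mathsf B(\xi_n-\eta)E_n=0,\qquad \mathsf C(\xi_n-\eta)E_n\subset E_{n-1}.$$

The factors defining $|\underline h\rangle$ act in decreasing order of n, so each C may be replaced by B + C. Finally, $\mathbf S|-\cdots-\rangle$ is a nonzero multiple of Ψ(−η). ∎

### 4.2. The twisted cases

The weight $e^{iy\eta\sum h_n}\det\Theta^{(h)}$ in [NT] is, up to a constant, $\Delta_h$ for a particular basis of Θ. Their right eigenvector is therefore

$$\sum_h\Delta_h\prod_n\Big(\frac{t(\xi_n)}{\kappa\,d(\xi_n-\eta)}\Big)^{h_n}\mathbf S|\underline h\rangle.\tag{18}$$

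Their left eigenvector, written in the dual basis, takes the value $\prod_n\big(t(\xi_n-\eta)/(\kappa d(\xi_n-\eta))\big)^{1-h_n}$ on $\mathbf S|\underline h\rangle$. By (17), these are the formulas (1) at c = −η, up to normalization.

Translating all $\xi_n$ by b leaves $|\underline h\rangle$ and $T(\xi_n-\eta)$ unchanged, and replaces Ψ(−η) by a nonzero multiple of Ψ(−η − b). By (c), the vectors (17) form a basis for all b outside a discrete set. In particular, the $|\underline h\rangle$ form a basis.

It follows from §3.5 that **S** is invertible if no function Q in (d) vanishes at −η. Conversely, if L(Ψ(−η)) = 0 for a left eigenvector L, then L annihilates every vector (17), so **S** is singular. Thus the formulas of [NT] hold whenever the inverse $\mathbf S^{-1}$ occurring in them exists, and in particular for generic ξ.

This proviso is needed, although [NT, Proposition 3.2] asserts invertibility under (H2) and $\xi_n+\eta/2\notin\Lambda$. Take N = 2 and $K=\sigma^z$, and put F = H/G. Since $\varphi(\pi/2+u)=(-H(u),G(u))^{\mathsf T}$, the rows ++ and −− of **S** are proportional when

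$$F(\xi_1+\eta)F(\xi_2)+F(\xi_1)F(\xi_2+\eta)=0.$$

Near the origin, the left side is $F(\eta)F'(0)(\xi_1+\xi_2)+O(|\xi|^2)$. It therefore vanishes on a curve tangent to $\xi_1+\xi_2=0$. The points of this curve near the origin, other than the origin itself, satisfy (H2) and $\xi_n+\eta/2\notin\Lambda$. At these points one must use another value of c.

### 4.3. The periodic case

For t ∈ Σ₊, [NT, Theorem 5.1] takes (18) as one eigenvector. The second is obtained by applying $(\sigma^z)^{\otimes N}$ or $(\sigma^x)^{\otimes N}$.

By (16) and Lemma 4, $D_{\pm t}=r_{\pm t}\otimes L_{\pm t}$. The determinant of §3.5 formed with T in place of $\hat T$ equals $D_t-D_{-t}$, as one sees on each parity sector. By (17), the vector (18) is therefore a nonzero multiple of

$$L_t\big(\Psi(-\eta)\big)\,r_t-L_{-t}\big(\Psi(-\eta)\big)\,r_{-t}.$$

The two coefficients cannot both vanish. The constant (15) is nonzero for the independent forms $L_t,L_{-t}$, so a common zero at −η would give d(−η) = d(0) = 0, contrary to (H1) and (H2).

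Thus (18) is an eigenvector. The two anticommuting symmetries act irreducibly on the two-dimensional eigenspace, so one of them produces a second, independent eigenvector.

Theorem 5.2 of [NT] rewrites these two vectors with the coefficients of $r_{\pm t}$, in a basis defined by means of the eigenvectors themselves. In part (c), the explicit basis $e_h$ takes its place.
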